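\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\maxdeg}{maxdeg}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
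\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\title{Degrees of syzygies of $\FI$-modules and local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D45, 20C30}

\begin{document}

\begin{abstract}
Nagpal, Sam, and Snowden showed that local cohomology determines the degree of the $n$th syzygies of an $\FI$-module for $n \gg 0$. We prove the optimal range for this over any ring, as conjectured by Bahran. We then show that the sum of the errors over all $n \ge 1$ is at most the generation degree, provided that the characteristic is~$0$ or the module is finitely generated and torsion; for the first $m$ errors it suffices to invert $m!$. The case $m=1$ is the Church--Ellenberg bound. In characteristic~$0$, this yields a complete classification of the sequences of syzygy degrees.
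\end{abstract}

\maketitle

\section{Introduction}

Over a polynomial ring, the degrees of the first few syzygies of a graded module say little about the later ones: any increasing sequence of the right length is the degree sequence of a pure resolution \cite{EFW,ES}. The syzygies of an $\FI$-module are more constrained. Church and Ellenberg \cite{CE} bounded all of their degrees in terms of the first two, and Nagpal, Sam, and Snowden \cite{NSS} computed all but finitely many of them from local cohomology. In this paper, we prove an inequality that strengthens both of these results, and we show that in characteristic~$0$ it is the last missing constraint.

We begin with notation. Fix a commutative ring $\bk$. By an {\bf $\FI$-module} we mean a functor from finite sets and injections to $\bk$-modules. We write $\Tor_0(M)$ for the module of minimal generators of $M$, and $\Tor_n$ for the left derived functors of $\Tor_0$. We write $\rH^0_{\fm}(M)$ for the torsion submodule of $M$, and $\rH^i_{\fm}$ for the right derived functors of $\rH^0_{\fm}$ ({\bf local cohomology}). Put
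\begin{displaymath}
t_n(M)=\maxdeg \Tor_n(M), \qquad h^i(M)=\maxdeg \rH^i_{\fm}(M),
\end{displaymath}
where $\maxdeg(0)=-\infty$. We say that $M$ is {\bf presented in finite degrees} if $t_0(M)<\infty$ and $t_1(M)<\infty$; this holds if $\bk$ is noetherian and $M$ is finitely generated. Such a module is {\bf semi-induced} if $\Tor_n(M)=0$ for all $n>0$. If it is not semi-induced, we put
\begin{displaymath}
\rho(M)=\max_{i \ge 0}(h^i(M)+i), \qquad g(M)=\min(t_0(M),\, t_1(M)-1),
\end{displaymath}
and we let $\gamma(M)$ be the \emph{largest} $i$ with $h^i(M)+i=\rho(M)$.

The main theorem of \cite{NSS}, conjectured by Li and Ramos \cite{LR}, states that $t_n(M) \le n+\rho(M)$ for $n \ge 1$, with equality for $n \gg 0$. Our main result says where equality begins, and by how much it can fail before then.

\begin{theorem} \label{thm:main}
Let $M$ be an $\FI$-module that is presented in finite degrees and not semi-induced. Write $\rho$, $g$, $\gamma$ for its invariants.
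\begin{enumerate}
\item We have $t_n(M)=n+\rho$ for all $n \ge \max(1, \rho-2\gamma)$.
\item If $m!$ is invertible in $\bk$, then
\begin{equation} \label{eq:main}
\sum_{n=1}^m \big( n+\rho-t_n(M) \big) \le g.
\end{equation}
\item If $(g+1)!$ is invertible in $\bk$, then $t_n(M)=n+\rho$ for all $n \ge g+1$.
\end{enumerate}
\end{theorem}

A second argument removes the hypothesis on the characteristic for torsion modules. It also gives a range for all modules that depends only on the degrees of the generators.

\begin{theorem} \label{thm:torsion}
Let $\bk$ be any noetherian ring, and let $M$ be a finitely generated $\FI$-module that is not semi-induced.
\begin{enumerate}
\item If $M$ is torsion, then \eqref{eq:main} holds for all $m$, and $t_n(M)=n+\rho$ for all $n \ge t_0(M)+1$.
\item In general, $t_n(M)=n+\rho$ for all $n \ge 2t_0(M)+1$.
\end{enumerate}
\end{theorem}

Gan \cite[Theorem~21]{Ga} proved that $t_1(M)<t_2(M)<\cdots$. In characteristic~$0$, there are no further restrictions:

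\begin{theorem} \label{thm:classify}
Let $\bk$ be a field of characteristic~$0$. Let $\tau_0, \tau_1, \ldots$ be non-negative integers with $\tau_1<\tau_2<\cdots$ and $\tau_n=n+\rho$ for $n \gg 0$, and put $g=\min(\tau_0,\tau_1-1)$. There is a finitely generated $\FI$-module $M$ with $t_n(M)=\tau_n$ for all $n \ge 0$ if and only if
\begin{displaymath}
\sum_{n \ge 1} (n+\rho-\tau_n) \le g.
\end{displaymath}
Given $\gamma \ge 0$, there is such a module with $\gamma(M)=\gamma$ if and only if
\begin{equation} \label{eq:gamma}
\gamma \cdot (\rho-g+1)+\sum_{n \ge 1} (n+\rho-\tau_n) \le g.
\end{equation}
\end{theorem}

\begin{remark}
The closest earlier result is due to Bahran \cite[Theorem~A]{Ba1}. Let $c$ be the \emph{smallest} $i$ with $h^i(M)+i=\rho$. Bahran proved that $t_n(M)=n+\rho$ for $n \ge \max(1,\rho-2c)$ if $2$ is invertible in $\bk$, and for $n \ge \max(1,2\rho-3c)$ in general. He conjectured \cite[\S 1]{Ba1} that the first range is always valid. Since $\gamma \ge c$, Theorem~\ref{thm:main}(a) proves this conjecture. In terms of a presentation with $t_0<t_1$, the ranges of \cite[Corollary~C]{Ba1} begin at $t_0+t_1-1$ and $2t_0+2t_1-2$, respectively. The ranges in Theorems~\ref{thm:main}(c) and~\ref{thm:torsion} are bounded independently of $t_1$.
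\end{remark}

\begin{remark}
Inequality \eqref{eq:main} can be read as a bound on regularity:
\begin{displaymath}
\rho \le \frac{1}{m} \Big( g+\sum_{n=1}^m (t_n(M)-n) \Big) \le \Big(1+\frac{1}{m}\Big) (t_m(M)-m).
\end{displaymath}
For $m=1$ there is no hypothesis on $\bk$, and we recover the bound $\rho \le t_0+t_1-1$ of \cite[Theorem~A]{CE}, in the refined form of \cite[Theorem~A]{Ba2}. We have not found the cases $m \ge 2$ in the literature, even in characteristic~$0$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:classify} shows that each part of Theorem~\ref{thm:main} is sharp. For (a), suppose $\rho-2\gamma \ge 2$, take $\tau_0=\rho-1$, and let $n+\rho-\tau_n$ be $1$ for $1 \le n<\rho-2\gamma$ and $0$ afterwards. For (c), take any $\rho>\tau_0 \ge 1$, and let $n+\rho-\tau_n$ be $1$ for $1 \le n \le \tau_0$ and $0$ afterwards.
\end{remark}

\begin{remark}
We expect \eqref{eq:main} to hold with no hypothesis on $\bk$, which would replace $2t_0+1$ by $t_0+1$ in Theorem~\ref{thm:torsion}(b). We have not proved this. The first open case is $m=2$, for non-torsion modules in characteristic~$2$.
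\end{remark}

\subsection*{Overview of proof}

As in \cite{NSS}, we replace $M$ by a torsion complex $T$ whose cohomology is $\rH^{\bullet}_{\fm}(M)$. We then dualize the Koszul complex of $T$; this is a version of the Fourier transform that Sam and Snowden \cite{SS} introduced in characteristic~$0$. The result is a bounded complex $C$ of induced $\FI$-modules, and $\rH^p(C)$ is dual to the linear strand $\bigoplus_n \Tor_n(T)_{n+\rho-p}$. A top degree class in $\rH^{\gamma}_{\fm}(M)$ gives a non-zero submodule of $\rH^0(C)$ of order at most $d=\rho-\gamma$, where order measures how many difference operators are needed to kill a module. Theorem~\ref{thm:main}(a) follows at once.

The errors $n+\rho-t_n$ are the rows of a Young diagram, and we must show that this diagram has at most $d$ boxes. We do so by removing one column at a time. If the first column has $s+1$ boxes, we construct a new complex from the $S_s$-invariants in the $s$-fold shift of $C$, and we find a submodule of order at most $d-s-1$ in its cohomology. The difficulty is to keep the new complex from having cohomology in degree $-1$. For this we first pass to an eigenspace of a Jucys--Murphy operator.

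Theorem~\ref{thm:torsion} comes instead from an Euler characteristic computation on a product of projective lines, following the method of Eisenbud and Schreyer \cite{ES}.

\subsection*{Outline of paper}

Background material is collected in \S \ref{sec:prelim}. The column removal argument is in \S \ref{sec:complexes}, and we deduce Theorem~\ref{thm:main} from it in \S \ref{sec:main}. Theorems~\ref{thm:torsion} and~\ref{thm:classify} are proved in \S \ref{sec:torsion} and \S \ref{sec:examples}.

\section{Preliminaries on $\FI$-modules} \label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $X_n=X([n])$. If $S \subset S'$, we often use the same symbol for an element of $X(S)$ and its image in $X(S')$. For a finite set $S$, we let $\det(S)$ be the top exterior power of $\bZ^S$.

Let $T$ be a bounded cochain complex of $\FI$-modules. Its {\bf Koszul complex} is
\begin{displaymath}
\rK(T)(S)=\bigoplus_{B \subset S} T(B) \otimes \det(S \setminus B),
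\end{displaymath}
where $T^i(B) \otimes \det(S \setminus B)$ has homological degree $|S|-|B|-i$. The differential combines that of $T$ with the alternating sum of the maps $T(B) \to T(B \cup \{a\})$ for $a \in S \setminus B$. The $n$th homology of this complex is $\Tor_n(T)(S)$; see \cite{CE}, \cite[Theorem~1]{GL}, or \cite[\S 2]{NSS}. We put $t_n(T)=\maxdeg \Tor_n(T)$ for all $n \in \bZ$.

A representation $V$ of $S_e$ can be viewed as a functor on sets of size $e$. The {\bf induced} module $\cI(V)$ is given by $\cI(V)(S)=\bigoplus_{B \subset S,\, |B|=e} V(B)$. The functor $\cI$ is exact, and $\cI(V)$ is torsion-free and has no higher $\Tor$. For an $\FI$-module $X$, we abbreviate $\Tor_0(X)$ to $\ol{X}$. We write $X_{\le e}$ and $X_{<e}$ for the submodules \emph{generated} by the elements of degree $\le e$ and $<e$. The next lemma is known \cite{LY,R}, and shows that our use of the term semi-induced is the usual one.

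\begin{lemma} \label{lem:filtration}
If $X$ is semi-induced, then the natural map $\cI(\ol{X}_e) \to X_{\le e}/X_{<e}$ is an isomorphism for every $e$.
\end{lemma}

\begin{proof}
Suppose $X=X_{\le e}$. The map $\Tor_0(X_{<e}) \to \Tor_0(X)$ is injective, so $\Tor_1(X/X_{<e})=0$. The surjection $\cI(\ol{X}_e) \to X/X_{<e}$ is an isomorphism on $\Tor_0$, so its kernel has vanishing $\Tor_0$, and is therefore zero. It follows that $X_{<e}$ is semi-induced, and we conclude by induction on $e$.
\end{proof}

In particular, a semi-induced module $X$ is torsion-free, and $X/X_{<e}$ is again semi-induced.

The {\bf shift} of $X$ is $(\Sigma X)(S)=X(S \sqcup \{\ast\})$, and $\iota \colon X \to \Sigma X$ denotes the natural map. We write $(\Sigma^s X)(S)=X(S \sqcup P)$ for a fixed set $P$ of size $s$, so that $S_s$ acts on $\Sigma^s X$ by permuting $P$. Since $\Sigma$ is exact and $\Sigma \cI(V)=\cI(V) \oplus \cI(\Res V)$, the class of semi-induced modules is closed under shifts. It is clearly closed under finite direct sums and summands.

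\begin{proposition} \label{prop:structure}
Let $M$ be presented in finite degrees. There is a bounded complex $T$ of $\FI$-modules, vanishing on all large sets, such that $\rH^i(T)=\rH^i_{\fm}(M)$ for all $i$, $\Tor_n(T)=\Tor_n(M)$ for $n \ge 1$, and $\Tor_0(T) \subset \Tor_0(M)$. Moreover, $M/\rH^0_{\fm}(M)$ embeds in a semi-induced module.
\end{proposition}

\begin{proof}
We use the structure theorem for $\FI$-modules: there is a complex
\begin{displaymath}
0 \to M \to F^0 \to \cdots \to F^r \to 0
\end{displaymath}
that is exact on all large sets, with each $F^j$ semi-induced, and the cohomology of any such complex (with $M$ in degree~$0$) is $\rH^{\bullet}_{\fm}(M)$. This is due to Nagpal \cite{N} and Li and Ramos \cite[Theorem~E]{LR} for finitely generated modules; for the present generality see \cite[Theorem~2.10]{CMNR} and \cite[\S 3]{Ba1}. Let $T$ be the quasi-isomorphic quotient obtained by replacing the values on large sets by~$0$. We have an exact triangle $T \to M \to F \to$, and $\Tor_n(F)=0$ for $n>0$. The claims follow.
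\end{proof}

Thus if $M$ is not semi-induced then $T$ is not acyclic, and $\rho(M)$ is a non-negative integer. The following is a version for complexes of \cite[Theorem~21]{Ga}, and the proof uses the same exact sequence.

\begin{lemma} \label{lem:increasing}
Let $T$ be a bounded complex of $\FI$-modules that vanishes on all large sets. Then $t_n(T)+1 \le t_{n+1}(T)$ for all $n \in \bZ$.
\end{lemma}

\begin{proof}
Put $H_n(e,q)=\Tor_n(\Sigma^q T)_e$. Sorting the summands of $\rK(\Sigma^q T)([e+1])$ according to whether $B$ contains $e+1$ gives a long exact sequence
\begin{displaymath}
\cdots \to H_{n+1}(e+1,q) \to H_n(e,q) \to H_n(e,q+1) \to H_n(e+1,q) \to \cdots.
\end{displaymath}
Let $t$ be an integer with $t_{n+1}(T) \le t$. Induction on $q$ shows that $H_{n+1}(e,q)=0$ for all $e>t$ and all $q$. Hence $H_n(e,q) \to H_n(e,q+1)$ is injective for $e \ge t$. These groups vanish for $q \gg 0$, so $H_n(e,0)=0$ for $e \ge t$.
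\end{proof}

\section{A result on complexes of semi-induced modules} \label{sec:complexes}

Let $X$ be an $\FI$-module, let $I \subset S$ be finite sets, and let $I'=\{i' \mid i \in I\}$ be a copy of $I$ disjoint from $S$. Define
\begin{displaymath}
\partial_I \colon X(S) \to X(S \sqcup I'), \qquad \partial_I x=\prod_{i \in I} \big( 1-(i,i') \big) \cdot x.
\end{displaymath}
Products of this kind are the basic tool of \cite{CE}. The operators $\partial_I$ commute with maps of $\FI$-modules, and $\partial_{I \sqcup J}=\partial_I \partial_J$. If $x$ comes from a subset $S_0 \subset S$, then $\partial_I x=0$ unless $I \subset S_0$.

\begin{definition}
The {\bf order} of $X$ is the least $d \ge -1$ such that $\partial_I X(S)=0$ for all $I \subset S$ with $|I|>d$. It is $\infty$ if there is no such $d$.
\end{definition}

Only the zero module has order $-1$. The submodule generated by $x \in X(S)$ has order $\le d$ if and only if $\partial_I x=0$ for all $I \subset S$ of size $d+1$. In particular, $X_{\le d}$ has order $\le d$.

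\begin{lemma} \label{lem:order}
Let $X$ be semi-induced. If $x \in X(S)$ lies in $X_{\le e}$ but not in $X_{<e}$, then $\partial_I x \ne 0$ for some $I \subset S$ of size $e$. Consequently, a submodule of $X$ has order $\le d$ if and only if it is contained in $X_{\le d}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filtration}, the image of $x$ in $\cI(\ol{X}_e)(S)$ has a non-zero component, say at the subset $I$. Up to sign and relabeling, this is also the component of the image of $\partial_I x$ at the subset $I'$.
\end{proof}

\begin{corollary} \label{cor:injective}
If $X \to Y$ is an injection of semi-induced modules, then $\ol{X} \to \ol{Y}$ is injective and $Y/X$ is semi-induced.
\end{corollary}

\begin{proof}
If $x \in X_e$ is non-zero in $\ol{X}$, then $\partial_{[e]} x \ne 0$, so the image of $x$ is not in $Y_{<e}$. The second claim now follows from the long exact sequence for $\Tor$.
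\end{proof}

Define $\theta \colon X \to \Sigma X$ by
\begin{displaymath}
\theta x=\sum_{a \in S} \big( 1-(a,\ast) \big) \cdot \iota x \qquad (x \in X(S)).
\end{displaymath}
Thus $\theta$ is $\iota$ followed by $|S|$ minus a Jucys--Murphy element. If $x$ comes from $S_0 \subset S$ then the terms with $a \notin S_0$ vanish, so $\theta$ is a map of $\FI$-modules. It is natural in $X$.

\begin{lemma} \label{lem:eigenvector}
If $Y$ has order $e$, with $0 \le e<\infty$, then $\theta y=e \cdot \iota y$ for some non-zero element $y$ of $Y$.
\end{lemma}

\begin{proof}
Choose $x \in Y(S)$ and $I \subset S$ of size $e$ with $y=\partial_I x \ne 0$. For $a \in S \setminus I$, the element $(1-(a,\ast))y$ is $\partial_{I \cup \{a\}} x$, which vanishes. For $i \in I$, write $y=w-(i,i')w$ with $w=\partial_{I \setminus \{i\}} x$. Since $w$ comes from a set containing neither $i'$ nor $\ast$, we have
\begin{displaymath}
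(i,\ast)y=(i,\ast)w-(i,i')w, \qquad (i',\ast)y=w-(i,\ast)w.
\end{displaymath}
These add up to $y$. So the terms $a=i$ and $a=i'$ of $\theta y$ together contribute $\iota y$.
\end{proof}

\begin{lemma} \label{lem:invariants}
Let $L$ be a torsion-free $\FI$-module on which $\theta=d \cdot \iota$, and suppose that $s!$ is invertible in $\bk$. If $L$ has no non-zero submodule of order $<d$, then neither does $(\Sigma^s L)^{S_s}$.
\end{lemma}

\begin{proof}
Suppose that $Y \subset (\Sigma^s L)^{S_s}$ has order $e$, with $0 \le e<d$. Let $y \in Y(S) \subset L(S \sqcup P)$ be the element given by Lemma~\ref{lem:eigenvector}. A subset of $S \sqcup P$ of size $e+s+1$ contains at least $e+1$ elements of $S$, so the submodule of $L$ generated by $y$ has order $\le e+s$. Therefore $1 \le d-e \le s$.

Write $P=\{p_1,\dots,p_s\}$. Let $y_0$ be the image of $y$ in $L(S \sqcup P \sqcup \{\ast\})$, and put $y_i=(p_i,\ast)y_0$. The sum defining $\theta$ runs over $S \sqcup P$ for the module $L$, and over $S$ for the module $Y$. Subtracting the two eigenvalue equations gives
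\begin{displaymath}
\sum_{i=1}^s (y_0-y_i)=(d-e)y_0, \qquad \text{that is,} \qquad \big( s+1-(d-e) \big) y_0=\sum_{i=0}^s y_i.
\end{displaymath}
Since $y_0$ is fixed by the permutations of $P$, the last sum is fixed by all permutations of $P \sqcup \{\ast\}$. The integers $s+1-(d-e)$ and $d-e$ both lie between $1$ and $s$, and so are invertible. The second equation thus gives $y_i=y_0$ for all $i$, and the first then gives $y_0=0$. This is a contradiction, as $L$ is torsion-free.
\end{proof}

We say that a cochain complex $C$ is {\bf admissible} if it is bounded, its terms are semi-induced, and $C^p=0$ for $p<0$. We denote the differential by $\delta$. Suppose that $C$ is a bounded complex of semi-induced modules with $\rH^p(C)=0$ for $p<0$. If its first non-zero term is in negative degree, then this term injects into the next one, and by Corollary~\ref{cor:injective} we may replace the pair by the cokernel. Repeating this, we can make $C$ admissible without changing $\rH^{\bullet}(C)$ or $\rH^{\bullet}(\ol{C})$.

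\begin{lemma} \label{lem:cocycle}
For an admissible complex $C$, the following are equivalent:
\begin{enumerate}
\item $\rH^0(C)$ has a non-zero submodule of order $\le d$.
\item $\rH^0(\ol{C})_e \ne 0$ for some $e \le d$.
\end{enumerate}
If they hold, then $\rH^0(C)_N \ne 0$ for all $N \ge 2d$.
\end{lemma}

\begin{proof}
Let $Y$ be a submodule as in (a), and let $e$ be minimal with $Y \subset C^0_{\le e}$. Then $e \le d$ by Lemma~\ref{lem:order}. The image of $Y$ in $\cI(\ol{C}{}^0_e)$ is non-zero and maps to zero in $\cI(\ol{C}{}^1_e)$. As $\cI$ is exact, (b) follows.

Conversely, (b) provides $u \in C^0_e$ with $u \notin C^0_{<e}$ and $\delta u \in C^1_{<e}$. Then $\partial_{[e]} u$ is a cocycle, because $C^1_{<e}$ has order $<e$, and it is non-zero by Lemma~\ref{lem:order}. It lies in $C^0_{\le e}$, which gives (a). It has degree $2e$ and $C^0$ is torsion-free, which gives the last claim.
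\end{proof}

We now come to the key step of the paper. We write $\ell(\mu)$ for the number of non-zero parts of a partition $\mu$.

\begin{proposition} \label{prop:key}
Let $C$ be an admissible complex such that $\rH^0(C)$ has a non-zero submodule of order $\le d$. Suppose that $m!$ is invertible in $\bk$. Let $\mu$ be a partition with $\mu_1 \le m+1$ such that
\begin{equation} \label{eq:vanishing}
\rH^p(C)_N=0 \quad \text{whenever $0 \le p<\ell(\mu)$ and $N<d-p+\mu_{p+1}$.}
\end{equation}
Then $|\mu| \le d$.
\end{proposition}

\begin{proof}
The hypothesis forces $d \ge 0$, so we may assume that $\mu$ is non-empty. We argue by induction on $d$. Condition \eqref{eq:vanishing} remains true if $d$ is decreased. We may therefore assume that $\rH^0(C)$ has no non-zero submodule of order $<d$.

\emph{Step 1: we may assume that $\theta=d \cdot \iota$ on $\rH^0(C)$.} Let $\widetilde{C}$ be the mapping cone of $\theta-d \cdot \iota \colon C \to \Sigma C$, shifted so that $\widetilde{C}^p=C^p \oplus \Sigma C^{p-1}$. It is admissible, and $\rH^0(\widetilde{C})$ is the kernel of $\theta-d \cdot \iota$ on $\rH^0(C)$. This kernel has a submodule of order $d$ by Lemma~\ref{lem:eigenvector}, and it has no non-zero submodule of smaller order. There is an exact sequence
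\begin{displaymath}
\rH^{p-1}(C)_{N+1} \to \rH^p(\widetilde{C})_N \to \rH^p(C)_N.
\end{displaymath}
If $p \ge 1$ and $N<d-p+\mu_{p+1}$, then $N+1<d-(p-1)+\mu_p$. So $\widetilde{C}$ satisfies \eqref{eq:vanishing}, and we replace $C$ by $\widetilde{C}$.

\emph{Step 2: a new complex.} Put
\begin{displaymath}
s=\mu_1-1, \qquad d'=d-\mu_1, \qquad \mu'=(\mu_2,\mu_3,\dots).
\end{displaymath}
We have $\rH^0(C)_{2d} \ne 0$ by Lemma~\ref{lem:cocycle}, so \eqref{eq:vanishing} gives $d' \ge 0$. Let $X=(\Sigma^s C)^{S_s}$. Since $s!$ is invertible, $X$ is a direct summand of $\Sigma^s C$. It is thus admissible, and $\rH^p(X)=(\Sigma^s \rH^p(C))^{S_s}$. Let $D=X^0/X^0_{<d}$; this is a semi-induced module that vanishes in degrees $<d$. The map $\rH^0(X) \to D$ has a kernel of order $<d$, and so it is injective by Lemma~\ref{lem:invariants}.

Regard $D$ as a complex in degree~$0$, and let $C'$ be the mapping cone of $X \to D$. Then $\rH^p(C')=0$ for $p<0$ and $\rH^p(C')=\rH^{p+1}(X)$ for $p>0$, and there is an exact sequence
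\begin{displaymath}
0 \to D/\rH^0(X) \to \rH^0(C') \to \rH^1(X) \to 0.
\end{displaymath}
Replace $C'$ by an admissible complex with the same cohomology. Suppose that $0 \le p<\ell(\mu')$ and $N<d'-p+\mu_{p+2}$. Then $N<d$, so $D_N=0$. Also $N+s<d-(p+1)+\mu_{p+2}$, so $\rH^{p+1}(X)_N=0$. Hence $C'$ satisfies \eqref{eq:vanishing} for $d'$ and $\mu'$.

\emph{Step 3: $D/\rH^0(X)$ has a non-zero submodule of order $\le d'$.} By Lemma~\ref{lem:cocycle}, applied for both $d$ and $d-1$, there is $u \in C^0([d])$ with $u \notin C^0_{<d}$ and $\delta u \in C^1_{<d}$. Let $v$ be the image of $u$ in $C^0([d] \sqcup P)$. It is $S_s$-invariant, so $v \in X^0([d])$. Applying Corollary~\ref{cor:injective} to the injection $C^0 \to X^0$, we see that $v$ is non-zero in $D$. Since $\rH^0(X)_d \subset \rH^0(C)_{d+s}=0$, it is also non-zero in $D/\rH^0(X)$.

Let $I \subset [d]$ have size $d'+1=d-s$, and let $J$ be its complement. We must show that $\partial_I v$ vanishes in $D/\rH^0(X)$. Consider
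\begin{displaymath}
y=\sum_{\varphi} \partial_I \prod_{j \in J} \big( 1-(j,\varphi(j)) \big) \cdot v \in C^0([d] \sqcup I' \sqcup P),
\end{displaymath}
where $\varphi$ runs over the $s!$ bijections $J \to P$. Each summand is the cocycle $\partial_{[d]} u$, with $j'$ renamed $\varphi(j)$. The sum is $S_s$-invariant, so $y \in \rH^0(X)$. Now expand the products over $J$. The term indexed by a non-empty subset $J_0 \subset J$ is $\pm\partial_I$ of an element coming from $(\Sigma^s C^0)([d] \setminus J_0)$. Thus $y-s! \, \partial_I v$ lies in $(\Sigma^s C^0)_{<d}$. Projecting onto the summand $X^0$, we find that it lies in $X^0_{<d}$. Hence $s! \, \partial_I v=0$ in $D/\rH^0(X)$, and $s!$ is invertible.

The inductive hypothesis now applies to $C'$. It gives $|\mu'| \le d'$, that is, $|\mu| \le d$.
\end{proof}

\section{The main theorem} \label{sec:main}

In this section we translate Proposition~\ref{prop:key} into a statement about $\Tor$. Let $T$ be a bounded complex of $\FI$-modules that vanishes on all large sets and is not acyclic. Put
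\begin{displaymath}
\rho=\max_{i \in \bZ} \big( i+\maxdeg \rH^i(T) \big).
\end{displaymath}
For a $\bk$-module $V$, let $V^{\vee}=\Hom_{\bZ}(V,\bQ/\bZ)$. This is an exact functor on $\bk$-modules, and $V^{\vee}=0$ only if $V=0$.

\begin{lemma} \label{lem:dual}
There is an admissible complex $C$ with isomorphisms of $\bk$-modules
\begin{displaymath}
\rH^p(C)_N \cong \big( \Tor_{N+p-\rho}(T)_N \big)^{\vee}, \qquad
\rH^p(\ol{C})_N \cong \big( \rH^{\rho-N-p}(T)_N \big)^{\vee}
\end{displaymath}
for all $p \in \bZ$ and $N \ge 0$.
\end{lemma}

\begin{proof}
The isomorphisms $\det(S \setminus B) \otimes \det(S) \cong \det(B)$, with suitable signs, identify $\rK(T)(S) \otimes \det(S)$ with the complex
\begin{displaymath}
G(S)=\bigoplus_{B \subset S} T(B) \otimes \det(B).
\end{displaymath}
Here the differential takes $x \otimes \omega \in T^i(B) \otimes \det(B)$ to $\delta x \otimes \omega+(-1)^i \sum_{a \in S \setminus B} x \otimes (a \wedge \omega)$. For $S \subset S'$, the summands of $G(S')$ with $B \not\subset S$ form a subcomplex, with quotient $G(S)$. Therefore $C(S)=G(S)^{\vee}$ defines a complex of $\FI$-modules. We place the dual of $T^i(B) \otimes \det(B)$ in cohomological degree $p=\rho-|B|-i$, so that
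\begin{displaymath}
C^p=\bigoplus_e \cI\big( (T^{\rho-e-p}_e \otimes \sgn_e)^{\vee} \big).
\end{displaymath}
Only finitely many of these summands are non-zero. The summand in question has homological degree $|S|+p-\rho$ in $\rK(T)(S)$, which gives the first isomorphism. The complex $\ol{C}(S)$ is the dual of the summand $B=S$, which gives the second.

By the definition of $\rho$, we have $\rH^p(\ol{C})=0$ for $p<0$. The subcomplexes $C_{\le e}$ give a finite filtration of $C$ with quotients $\cI(\ol{C}_e)$, so $\rH^p(C)=0$ for $p<0$ as well. We can thus make $C$ admissible.
\end{proof}

\begin{proposition} \label{prop:complex}
Put $a_n=n+\rho-t_n(T)$ for $n \in \bZ$, and let $\gamma$ satisfy $\gamma+\maxdeg \rH^{\gamma}(T)=\rho$.
\begin{enumerate}
\item The $a_n$ form a weakly decreasing sequence in $\{0,1,\dots,\infty\}$, and $a_n=0$ for $n \ge \rho-2\gamma$.
\item If $m!$ is invertible in $\bk$, then $a_{-\gamma}+a_{1-\gamma}+\cdots+a_{m-\gamma} \le \rho-\gamma$.
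\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be as in Lemma~\ref{lem:dual}. Since $\rH^p(C)=0$ for $p<0$, we have $a_n \ge 0$, and the sequence is weakly decreasing by Lemma~\ref{lem:increasing}. Put $d=\rho-\gamma$. Then $\rH^0(\ol{C})_d \cong (\rH^{\gamma}(T)_d)^{\vee}$ is non-zero. By Lemma~\ref{lem:cocycle}, the module $\rH^0(C)$ has a non-zero submodule of order $\le d$, and $\rH^0(C)_{n+\rho} \cong (\Tor_n(T)_{n+\rho})^{\vee}$ is non-zero when $n+\rho \ge 2d$. This proves (a).

For (b), let $\lambda$ be any partition with at most $m+1$ parts such that $\lambda_j \le a_{j-1-\gamma}$ for all $j$. It suffices to show that $|\lambda| \le d$. Let $\mu$ be the transpose of $\lambda$, so that $\mu_1 \le m+1$. Suppose that $0 \le p<\ell(\mu)$ and $N<d-p+\mu_{p+1}$. Put $j=\mu_{p+1}$ and $n=N+p-\rho$. Then $n \le j-1-\gamma$, and so
\begin{displaymath}
a_n \ge a_{j-1-\gamma} \ge \lambda_j \ge p+1.
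\end{displaymath}
This says that $t_n(T)<n+\rho-p=N$, and so $\rH^p(C)_N=0$. Thus \eqref{eq:vanishing} holds, and Proposition~\ref{prop:key} gives $|\lambda|=|\mu| \le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:complex} to the complex $T$ of Proposition~\ref{prop:structure}. We have $a_n=n+\rho-t_n(M)$ for $n \ge 1$, so (a) follows. We also have $a_0 \ge \rho-t_0(M)$ and $a_0 \ge a_1=\rho-(t_1(M)-1)$; hence $a_0 \ge \rho-g$. If $m!$ is invertible then, as the $a_n$ are weakly decreasing and $\gamma \ge 0$,
\begin{displaymath}
(\rho-g)+\sum_{n=1}^m a_n \le \sum_{n=0}^m a_n \le \sum_{n=-\gamma}^{m-\gamma} a_n \le \rho.
\end{displaymath}
This proves (b). Taking $m=1$ shows that $g \ge 0$. Finally, if $a_1+\cdots+a_{g+1} \le g$ then $a_{g+1}=0$, which proves (c).
\end{proof}

If $(m+\gamma)!$ is invertible, we can apply Proposition~\ref{prop:complex}(b) with $m+\gamma$ in place of $m$. Each of $a_{-\gamma},\dots,a_0$ is at least $\rho-g$, so we obtain the sharper inequality
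\begin{equation} \label{eq:sharper}
\gamma \cdot (\rho-g+1)+\sum_{n=1}^m \big( n+\rho-t_n(M) \big) \le g.
\end{equation}

\section{Torsion modules} \label{sec:torsion}

We now prove Theorem~\ref{thm:torsion}, and so assume that $\bk$ is noetherian. The proof below pairs the syzygies of $M$ with a line bundle on a product of projective lines, as Eisenbud and Schreyer \cite{ES} do for polynomial rings. The resulting inequality is analogous to the upper bound of Herzog and Zheng \cite{HZ} on the first Hilbert coefficient.

\begin{proposition} \label{prop:torsion}
Let $M$ be a non-zero finitely generated torsion $\FI$-module, and put $\rho=\maxdeg(M)$. Then $\sum_{n=0}^m (n+\rho-t_n(M)) \le \rho$ for all $m \ge 0$.
\end{proposition}

\begin{proof}
Put $t_n=t_n(M)$; these integers are strictly increasing by Lemma~\ref{lem:increasing}. Let $\fp$ be a minimal prime in the support of $M_{\rho}$, and extend scalars to the localization of $\bk[z]$ at $\fp[z]$. This extension is flat, so $\Tor_n(M)$ still vanishes in degrees $>t_n$, which is all we will use. We may therefore assume that $\bk$ is local with infinite residue field, and that $M_{\rho}$ is non-zero of finite length.

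Let $N=\rho+m$, and choose $z_1,\dots,z_N \in \bk$ with distinct residues. Let $Y=(\bP^1_{\bk})^{m+1}$, with coordinates $[x_j:y_j]$ for $0 \le j \le m$. Write $\cO(1)=\cO(1,\dots,1)$, and put
\begin{displaymath}
\cE=\cO(t_0-1,\dots,t_m-1), \qquad f_a=\prod_{j=0}^m (x_j-z_a y_j) \in \rH^0(Y,\cO(1)) \quad (a \in [N]).
\end{displaymath}
For an $\FI$-module $W$, define a complex of sheaves on $Y$ by
\begin{displaymath}
\Phi(W)=\bigoplus_{B \subset S \subset [N]} W(B) \otimes \det(S \setminus B) \otimes \cE(-|S|),
\end{displaymath}
where the displayed summand has homological degree $|S \setminus B|$. The differential is the alternating sum, over $a \in S \setminus B$, of the difference of two maps: the first adds $a$ to $B$, and the second removes $a$ from $S$ and multiplies by $f_a$. The maps attached to distinct elements $a$ commute, so this is a complex. The functor $\Phi$ is exact. Let $\bH^q(W)$ denote the $q$th hypercohomology of $\Phi(W)$.

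\emph{Step 1: $\bH^1(M)=0$.} Filter $\Phi(M)$ by $|S|$. The graded pieces are sums of the complexes $\rK(M)(S) \otimes \cE(-|S|)$. By the K\"unneth formula, the cohomology of $\cE(-|S|)$ is a free $\bk$-module concentrated in degree $q=\#\{0 \le j \le m \mid t_j<|S|\}$. If $\Tor_n(M)(S) \ne 0$ then $|S| \le t_n$, and so $q \le n$. Hence each graded piece has hypercohomology only in degrees $\le 0$.

\emph{Step 2: modules concentrated in one degree.} Let $A \subset [N]$. At a point of $Y$, and for a given $j$, at most one of the forms $x_j-z_a y_j$ vanishes. So locally, and up to units, the $f_a$ are products of pairwise disjoint sets of coordinates. It follows that the Koszul complex on $(f_a)_{a \in A}$ resolves the structure sheaf of a $\bk$-flat closed subscheme $Z_A \subset Y$ whose fibers have dimension at most $m+1-|A|$; in particular $Z_A$ is empty if $|A|>m+1$.

If $W$ is concentrated in degree $e$, then $\Phi(W)$ is the sum, over subsets $B$ of size $e$, of $W(B) \otimes \cE(-e)$ tensored with the Koszul complex for $A=[N] \setminus B$. Here $m+1-|A|=e-\rho+1$, so $\bH^q(W)=0$ unless $0 \le q \le e-\rho+1$. Suppose in addition that $W_e$ has finite length. Let $F(x)=\prod_{j=0}^m (t_j+x)$, which is the Euler characteristic of $\cE(x)$, and put $\nabla F(x)=F(x)-F(x-1)$. Then
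\begin{displaymath}
\chi(W):=\sum_q (-1)^q \len \bH^q(W)=\binom{N}{e} \cdot \len(W_e) \cdot (\nabla^{N-e} F)(-e).
\end{displaymath}
We note that $\nabla^{m+1} F=(m+1)!$ and $(\nabla^m F)(x)=m! \sum_{j=0}^m (t_j+x-j)$.

\emph{Step 3: conclusion.} Let $M' \subset M$ be the part in degrees $\rho-1$ and $\rho$. By Step~2 we have $\bH^{\bullet}(M/M')=0$, and so $\bH^1(M')=0$. The kernel of $\iota \colon M_{\rho-1} \to M_{\rho}$ is a submodule of $M'$ concentrated in degree $\rho-1$, and its $\bH^2$ vanishes. So the quotient $W$ of $M'$ by this submodule has $\bH^1(W)=0$. By Step~2, only $\bH^0(W)$ can be non-zero. Since $W_{\rho-1}$ embeds in $W_{\rho}=M_{\rho}$, it has finite length, and
\begin{displaymath}
0 \le \chi(W)=\frac{N!}{\rho!} \Big( \rho \cdot \len(W_{\rho-1})-\len(W_{\rho}) \sum_{n=0}^m (n+\rho-t_n) \Big).
\end{displaymath}
The result follows, as $\len(W_{\rho-1}) \le \len(W_{\rho})$ and $W_{\rho} \ne 0$.
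\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
(a) If $M$ is torsion, then we can take $T=M$ in Proposition~\ref{prop:structure}. So $\rho(M)=\maxdeg(M)$, and $g=t_0(M)$ by Lemma~\ref{lem:increasing}. Proposition~\ref{prop:torsion} is then exactly \eqref{eq:main}, and the range follows as in Theorem~\ref{thm:main}(c).

(b) Put $\tau=t_0(M)$. If $\rho \le 2\tau$, then Theorem~\ref{thm:main}(a) suffices, so assume that $\rho>2\tau$. Let $M'=\rH^0_{\fm}(M)$ and $M''=M/M'$. Embed $M''$ in a semi-induced module, with cokernel $Q$. Then $t_1(Q) \le t_0(M'') \le \tau$, and $\Tor_n(M'')=\Tor_{n+1}(Q)$ for $n \ge 1$. Either $Q$ is semi-induced, or Theorem~\ref{thm:main}(b) with $m=1$ gives $\rho(Q) \le 2t_1(Q)-2$. In both cases,
\begin{displaymath}
t_n(M'') \le n+2\tau-1 \qquad (n \ge 1).
\end{displaymath}
The long exact sequence for $\Tor$ now shows that $t_0(M') \le 2\tau$, and that for $n \ge 1$ the map $\Tor_n(M') \to \Tor_n(M)$ is an isomorphism in degrees $\ge n+\rho$. Taking $n$ large, we see that $M' \ne 0$ and $\rho(M')=\rho$. By (a), we have $t_n(M')=n+\rho$ for $n \ge 2\tau+1$, and so the same is true of $M$.
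\end{proof}

\section{The classification} \label{sec:examples}

In this section $\bk$ is a field of characteristic~$0$. We need the pure resolutions of Eisenbud, Fl\o ystad, and Weyman \cite[Theorem~3.2]{EFW}. Under Schur--Weyl duality (see \cite[\S 6.3]{SS}), their theorem says the following. For each partition $\nu$, there is a finitely generated torsion $\FI$-module $E(\nu)$ such that, for every $n \ge 0$, the group $\Tor_n(E(\nu))$ is the irreducible representation indexed by
\begin{displaymath}
(\nu_1+1,\dots,\nu_n+1,\nu_{n+2},\nu_{n+3},\dots).
\end{displaymath}
In particular, $t_n(E(\nu))=n+|\nu|-\nu_{n+1}$.

\begin{lemma} \label{lem:realize}
Let $\lambda$ be a partition, and let $d \ge |\lambda|$. There is a finitely generated torsion $\FI$-module $E$ with $\maxdeg(E)=d$ and $t_n(E)=n+d-\lambda_{n+1}$ for all $n \ge 0$.
\end{lemma}

\begin{proof}
If $\lambda$ is empty, let $E$ be the trivial representation placed in degree $d$. Otherwise, obtain partitions $\alpha$ and $\beta$ of $d$ from $\lambda$ by lengthening the first row and the first column, respectively. Then $\min(\alpha_j,\beta_j)=\lambda_j$ for all $j$, so $E=E(\alpha) \oplus E(\beta)$ has the required $t_n$. We have $\maxdeg(E)=\rho(E)=d$ by Theorem~\ref{thm:main}(a).
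\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
Since $g \le \tau_1-1 \le \rho$, condition \eqref{eq:gamma} is weakest when $\gamma=0$. It therefore suffices to prove the second statement. If $M$ exists, then $\rho(M)=\rho$ by Theorem~\ref{thm:main}(a), and \eqref{eq:gamma} follows from \eqref{eq:sharper}.

Conversely, assume \eqref{eq:gamma}, and put $a_n=n+\rho-\tau_n$ for $n \ge 1$. Then $\rho-g \ge a_1 \ge a_2 \ge \cdots$, so
\begin{displaymath}
\lambda=(\underbrace{\rho-g,\dots,\rho-g}_{\gamma+1},a_1,a_2,\dots)
\end{displaymath}
is a partition, and \eqref{eq:gamma} says that $|\lambda| \le \rho-\gamma$. Let $E$ be the module given by Lemma~\ref{lem:realize} for $d=\rho-\gamma$, and let $M$ be the $\gamma$th syzygy module in its minimal projective resolution. Then $t_n(M)=t_{n+\gamma}(E)$, which equals $g$ for $n=0$ and $\tau_n$ for $n \ge 1$. Finitely generated projective modules have no local cohomology, so the only non-zero local cohomology group of $M$ is $\rH^{\gamma}_{\fm}(M)=E$. Finally, adding a non-zero induced summand generated in degree $\tau_0$ changes $t_0(M)$ to $\tau_0$, and it affects neither the higher $\Tor$ groups nor local cohomology.
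\end{proof}

\end{document}
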